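\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[numbers]{natbib}
\usepackage[margin=1in]{geometry}
\usepackage[ruled,vlined]{algorithm2e}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{restated}{Theorem \ref{thm:main}}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\begin{document}

\begin{center}
{\Large\bf Shadow Agents Show That One Dollar Each Is Enough}\\[.5cm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Suppose $n$ agents have additive valuations for $m$ indivisible goods, none of which is worth more than one dollar to anybody. \citet{BDN20} proved that some balanced EF1 allocation, computable in polynomial time, can be made envy-free by paying each agent at most one dollar. We give a short, self-contained proof of the full theorem. To each agent we attach a \emph{shadow}, who values nothing and holds a copy of that agent's bundle without its first item. The easy step of the earlier proofs, that iterated matching is envy-freeable, remains valid when the shadows are present. The one-dollar bound and the EF1 property then both follow from the fact that no agent envies a shadow.
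\end{abstract}

\section{Introduction}

A set of indivisible goods is to be shared among $n$ agents so that the outcome is \emph{envy-free}~\cite{Fol67}: nobody would rather have somebody else's share. A single good desired by two agents shows that this may be impossible, and a classical remedy is to hand out money along with the goods. How much money does it take? Let each good be worth at most one dollar to each agent. \citet{Mas87} showed that $n-1$ dollars suffice when there are $n$ goods and each agent takes one. \citet{HS19} conjectured that the same sum suffices for any number of goods when valuations are additive. \citet{BDN20} confirmed this with a simple algorithm, which allocates the goods by repeated maximum-weight matchings and pays nobody more than one dollar.

It is easy to see that \emph{some} payments make the output of this algorithm envy-free. The work in the earlier proofs lies in showing that the payments are small. In this paper we show that this second step can be dropped: the first step, carried out for $2n$ agents rather than $n$, already proves the whole theorem.

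\subsection{Related Work}

Early work on fair division with money gives each agent one object~\cite{Mas87,ADG91,Ara95}. There, the existence of envy-eliminating payments is a form of duality for the assignment problem~\cite{SS71}. \citet{HS19} applied this to bundles. They showed that an allocation admits such payments exactly when no permutation of its bundles raises welfare, and that the least payments are the weights of heaviest paths in the envy graph.

The proof of \citet{BDN20} has three parts. First, summing over the rounds shows that envy-eliminating payments exist. Second, an exchange of items shows that the allocation is EF1, a relaxation of envy-freeness from~\cite{LMM04,Bud11}. The third and longest part bounds the heaviest path. It modifies the valuations, shows by decomposing cycles with arcs of two colours that no positive cycle is created, and bounds the modified arc weights from below.

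The simplest earlier proof that we know, and the one closest to ours, is due to \citet[Proposition~3.1]{LMS26}. They keep the first part and replace the third by a direct argument. They fix a path in the envy graph and, in each round, build a competing matching by shifting items along it. This bounds the round's contribution to the path by the drop in the last agent's best available value, and these bounds telescope. Their proposition does not address EF1, so the full theorem still needs the second part.

The main result of~\cite{LMS26} extends the one-dollar bound to mixtures of goods and chores. Subsidies for non-additive valuations are studied in, for example, \cite{BDN20,BKNS22,KMS23,DS26}. We do not pursue these settings.

\subsection{Our Results}

We give a new proof of the following theorem.

\begin{thm}[\citet{BDN20}]\label{thm:main}
Let the valuations be additive, with all item values in $[0,1]$. In polynomial time one can find a balanced EF1 allocation, together with payments in $[0,1]$ that make it envy-free. The payments total at most $n-1$.
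\end{thm}

Of the three parts described above, our proof keeps only the first. It has no modified valuations, no estimate of a path weight, no telescoping sum and no separate exchange argument for EF1. The optimality of the matchings is used in a single inequality.

The idea is as follows. An agent who is indifferent among all bundles is free of envy only if she receives the largest payment. So, for each agent, we introduce such an indifferent agent holding the same bundle less one item. Once all envy is eliminated, the real agent's payment must be within one dollar of the largest, or she would rather give up that item and take the money.

The algorithm, the summation over rounds, and the idea of comparing an item with those of the next round are all from~\cite{BDN20}. Padding an assignment problem with fictitious agents is also a standard device; see~\cite{ADG91}. What is new, to our knowledge, is the choice of bundles for these agents, and the observation that with this choice envy-freeability implies everything else.

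\section{The Model}

Let $I=\{1,\dots,n\}$ be the agents and let $J$ be a set of $m$ items. Agent $i$ has a value $v_i(j)\in[0,1]$ for each item $j$, and values a bundle $S\subseteq J$ at $v_i(S)=\sum_{j\in S}v_i(j)$. For statements about running time, the values are rationals given in binary.

An \emph{allocation} is a partition $(A_1,\dots,A_n)$ of $J$ into possibly empty bundles. It is \emph{balanced} if the bundle sizes differ by at most one. It is \emph{EF1} if, for all $i,k\in I$, we have $v_i(A_i)\ge v_i(A_k\setminus S)$ for some $S\subseteq A_k$ with $|S|\le 1$. Payments $p_1,\dots,p_n$ make it \emph{envy-free} if
\begin{equation}\label{eq:ef}
v_i(A_i)+p_i\ \ge\ v_i(A_k)+p_k \qquad\text{for all agents } i,k.
\end{equation}
The allocation is \emph{envy-freeable} if such payments exist. Adding a constant to every payment preserves~\eqref{eq:ef}.

\subsection{Welfare and Envy-Freeability}

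We need one direction of the characterization of \citet{HS19}. We repeat its standard proof, which does not require the bundles to be disjoint.

\begin{lem}\label{lem:payments}
Let agents $1,\dots,N$ hold bundles $A_1,\dots,A_N$, possibly overlapping. Suppose that $\sum_i v_i(A_{\pi(i)})\le\sum_i v_i(A_i)$ for every permutation $\pi$ of the agents. Then payments satisfying~\eqref{eq:ef} exist and can be found in polynomial time.
\end{lem}

\begin{proof}
In the complete directed graph on the agents, give arc $(i,k)$ the weight $w(i,k)=v_i(A_k)-v_i(A_i)$. The weight of a cycle is the welfare gained by rotating the bundles around it, so it is at most zero. Hence there is a heaviest walk starting at each $i$, and the Bellman--Ford algorithm finds its weight $p_i$. Prefixing the arc $(i,k)$ to a heaviest walk from $k$ gives $p_i\ge w(i,k)+p_k$, which is~\eqref{eq:ef}.
\end{proof}

\section{Iterated Matching with Shadow Agents}

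Algorithm~\ref{alg:matching} is the algorithm of~\cite{BDN20}. In it, $H[I,J_t]$ is the complete bipartite graph between the agents and the items $J_t$ available in round $t$, where edge $(i,j)$ has weight $v_i(j)$. The weights are non-negative, so any maximum-weight matching extends to one with $\min\{n,|J_t|\}$ edges.

\begin{algorithm}[ht]
\DontPrintSemicolon
$J_1\gets J$; \ $T\gets\lceil m/n\rceil$\;
\For{$t=1,\dots,T$}{
Find a maximum-weight matching in $H[I,J_t]$ that has $\min\{n,|J_t|\}$ edges\;
For each $i\in I$, let $\mu_i^t$ be the set of items matched to $i$ (a singleton or empty)\;
$J_{t+1}\gets J_t\setminus(\mu_1^t\cup\dots\cup\mu_n^t)$\;
}
\Return $A_i=\mu_i^1\cup\dots\cup\mu_i^T$ for each $i\in I$\;
\caption{Iterated Matching}\label{alg:matching}
\end{algorithm}

The algorithm runs in polynomial time~\cite{Kuh55}. Every round except possibly the last gives an item to every agent, so the output is a balanced allocation. We put $\mu_i^{T+1}=\emptyset$.

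\subsection{The Shadows Run One Round Ahead}

For each $k\in I$, add a \emph{shadow} agent $n+k$ who values every bundle at zero. In round $t$, the shadow is given a copy of what agent $k$ will get in round $t+1$. That is,
\[
\mu_{n+k}^t=\mu_k^{t+1}
\qquad\text{and}\qquad
A_{n+k}=\mu_{n+k}^1\cup\dots\cup\mu_{n+k}^T=A_k\setminus\mu_k^1 .
\]
The shadows have no effect on the allocation to the real agents.

\subsection{The Bundles Are Envy-freeable with the Shadows Present}

\begin{lem}\label{lem:shadows}
There are payments $p_1,\dots,p_{2n}$, computable in polynomial time, that satisfy~\eqref{eq:ef} for all $2n$ agents.
\end{lem}

\begin{proof}
Let $\pi$ be a permutation of the $2n$ agents. For each $t$, the sets $\mu_1^t,\dots,\mu_{2n}^t$ are disjoint subsets of $J_t$ of size at most one, since they are what the algorithm hands out in rounds $t$ and $t+1$. So giving $\mu_{\pi(i)}^t$ to each $i\in I$ is a matching in $H[I,J_t]$, and it weighs no more than the matching chosen in round $t$. Summing over the rounds,
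\[
\sum_{i\in I}v_i(A_{\pi(i)})
\ =\ \sum_{t=1}^T\sum_{i\in I}v_i(\mu_{\pi(i)}^t)
\ \le\ \sum_{t=1}^T\sum_{i\in I}v_i(\mu_i^t)
\ =\ \sum_{i\in I}v_i(A_i).
\]
The shadows add zero welfare to either side, so Lemma~\ref{lem:payments} applies with $N=2n$.
\end{proof}

\section{No Agent Needs More Than One Dollar}

The theorem now follows by writing down what it means not to envy a shadow.

\begin{restated}
Let the valuations be additive, with all item values in $[0,1]$. In polynomial time one can find a balanced EF1 allocation, together with payments in $[0,1]$ that make it envy-free. The payments total at most $n-1$.
\end{restated}

\begin{proof}
Take the balanced allocation of Algorithm~\ref{alg:matching} and the payments of Lemma~\ref{lem:shadows}, and let $P$ be the largest payment. A shadow values only money and envies nobody, so every shadow is paid $P$. No real agent envies a shadow, and so
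\begin{equation}\label{eq:key}
v_i(A_i)+p_i\ \ge\ v_i(A_k\setminus\mu_k^1)+P\qquad\text{for all } i,k\in I.
\end{equation}
Since $p_i\le P$, this shows that the allocation is EF1. With $k=i$, it shows that
\[
P-p_i\ \le\ v_i(\mu_i^1)\ \le\ 1.
\]
Thus $p_1,\dots,p_n$ all lie in $[P-1,P]$. Discard the shadows, and subtract the smallest of $p_1,\dots,p_n$ from each of them. The outcome is still envy-free, every payment is in $[0,1]$, and one payment is zero.
\end{proof}

Both bounds on the payments are tight, as noted in~\cite{HS19,BDN20}: if there is one item and everyone values it at one dollar, then each of the $n-1$ agents who go without it needs a dollar.

\begin{remark*}
The earlier arguments correspond to particular permutations in the proof of Lemma~\ref{lem:shadows}. Those that fix the shadows give the envy-freeability lemma of~\cite{BDN20}. The transposition of $i$ and $n+k$ gives their EF1 lemma. The cycle $(1,2,\dots,r,n+r)$ plays the role of the path exchange in~\cite{LMS26}. With the shadows present, none of these cases has to be singled out.
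\end{remark*}

\begin{remark*}
Proposition~3.1 of~\cite{LMS26} gives the one-dollar bound for values in $(-\infty,1]$, provided that each item has non-negative value to some agent. Our proof covers this case too. Choose any non-empty maximum-weight matching in each round, and stop when no items remain. The allocation need not be balanced, but Lemma~\ref{lem:shadows} and inequality~\eqref{eq:key} hold with the same proofs.
\end{remark*}

\begin{thebibliography}{14}

\bibitem[Alkan et~al.(1991)]{ADG91}
A.~Alkan, G.~Demange, and D.~Gale.
Fair allocation of indivisible goods and criteria of justice.
\emph{Econometrica}, 59(4):1023--1039, 1991.

\bibitem[Aragones(1995)]{Ara95}
E.~Aragones.
A derivation of the money Rawlsian solution.
\emph{Social Choice and Welfare}, 12(3):267--276, 1995.

\bibitem[Barman et~al.(2022)]{BKNS22}
S.~Barman, A.~Krishna, Y.~Narahari, and S.~Sadhukhan.
Achieving envy-freeness with limited subsidies under dichotomous valuations.
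In \emph{Proceedings of IJCAI}, pages 60--66, 2022.

\bibitem[Brustle et~al.(2020)]{BDN20}
J.~Brustle, J.~Dippel, V.~V. Narayan, M.~Suzuki, and A.~Vetta.
One dollar each eliminates envy.
In \emph{Proceedings of the 21st ACM Conference on Economics and Computation}, pages 23--39, 2020. arXiv:1912.02797.

\bibitem[Budish(2011)]{Bud11}
E.~Budish.
The combinatorial assignment problem: Approximate competitive equilibrium from equal incomes.
\emph{Journal of Political Economy}, 119(6):1061--1103, 2011.

\bibitem[Dupr\'e la Tour and Suzuki(2026)]{DS26}
M.~Dupr\'e la Tour and M.~Suzuki.
Subquadratic subsidies for nonnegative or nonpositive valuations.
arXiv:2609.08272, 2026.

\bibitem[Foley(1967)]{Fol67}
D.~Foley.
Resource allocation and the public sector.
\emph{Yale Economic Essays}, 7:45--98, 1967.

\bibitem[Halpern and Shah(2019)]{HS19}
D.~Halpern and N.~Shah.
Fair division with subsidy.
In \emph{Proceedings of the 12th International Symposium on Algorithmic Game Theory}, pages 374--389, 2019.

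\bibitem[Kawase et~al.(2023)]{KMS23}
Y.~Kawase, K.~Makino, H.~Sumita, A.~Tamura, and M.~Yokoo.
Towards optimal subsidy bounds for envy-freeable allocations.
arXiv:2308.11230, 2023.

\bibitem[Kuhn(1955)]{Kuh55}
H.~W. Kuhn.
The Hungarian method for the assignment problem.
\emph{Naval Research Logistics Quarterly}, 2:83--97, 1955.

\bibitem[Lipton et~al.(2004)]{LMM04}
R.~Lipton, E.~Markakis, E.~Mossel, and A.~Saberi.
On approximately fair allocations of indivisible goods.
In \emph{Proceedings of the 5th ACM Conference on Electronic Commerce}, pages 125--131, 2004.

\bibitem[Lu et~al.(2026)]{LMS26}
X.~Lu, S.~Mackenzie, and M.~Suzuki.
Optimal subsidy bounds for goods and chores: One dollar each suffices.
arXiv:2607.10089, 2026.

\bibitem[Maskin(1987)]{Mas87}
E.~Maskin.
On the fair allocation of indivisible goods.
In G.~Feiwel, editor, \emph{Arrow and the Foundations of the Theory of Economic Policy}, pages 341--349. Macmillan, 1987.

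\bibitem[Shapley and Shubik(1971)]{SS71}
L.~Shapley and M.~Shubik.
The assignment game I: The core.
\emph{International Journal of Game Theory}, 1:111--130, 1971.

\end{thebibliography}

\end{document}
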